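\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T^3}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\Ls}{L^p_{\mathrm{sol}}}
\DeclareMathOperator{\dv}{div}

\title[Stochastic Boussinesq equations: a short proof]{A short proof of global existence for the stochastic Boussinesq equations with transport noise and small rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Liu and Wang proved that the stochastic Boussinesq equations on $\T$ with transport noise are locally well posed in $L^p$ for $p>5$, and globally well posed with high probability when the data and the noise are small. We give a short proof, based on one estimate for a scalar equation and one contraction. It uses no stochastic maximal $L^p$-regularity, and its local part needs no smallness of the noise beyond parabolicity. We also correct the statement of the energy bound, and obtain local and small-data global solutions for all $p\ge3$.
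\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Boussinesq system on $\T=\mathbb R^3/\mathbb Z^3$ with It\^o noise,
\begin{equation}\label{e.main}
\begin{split}
du&=\bigl(\Delta u-\cP(u\cdot\nabla u-\rho e_3)\bigr)dt+\cP\bigl(b\cdot\nabla u+\sigma^{(1)}(u,\rho)\bigr)d\W_t,\qquad \dv u=0,\\
d\rho&=(\Delta\rho-u\cdot\nabla\rho)\,dt+\bigl(b\cdot\nabla\rho+\sigma^{(2)}(u,\rho)\bigr)d\W_t .
\end{split}
\end{equation}
The unknowns are the velocity $u$ and the temperature $\rho$. We write $\cP$ for the Leray projection and $\W$ for a cylindrical Wiener process. The divergence-free fields $b=(b_n)$ generate the transport noise, and $\sigma^{(1)},\sigma^{(2)}$ the multiplicative noise. Lin, Liu and Wang \cite{LLW} proved that \eqref{e.main} has a unique maximal solution for data in $L^p(\Omega;L^p)$, $p>5$, and that this solution is global with high probability if the data and the noise are small. Our purpose is to give a short proof of their theorem.

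The study of the stochastic Navier--Stokes equations began with Bensoussan and Temam \cite{BT}. For multiplicative noise, Kukavica, Xu and Ziane \cite{KXZ} developed an $L^p$ energy method for $p>5$. Later work reached $p>3$ \cite{KX1} and $p=3$ \cite{KX2,AKX}. For transport noise, Mikulevicius and Rozovskii \cite{MR} worked in $W^{1,p}$, and Ayd\i n and Xu \cite{AX} in $H^{1/2}$. Agresti and Veraar \cite{AV2} used stochastic maximal regularity to treat critical Besov spaces, which contain the $L^3$ data.

The proof in \cite{LLW} is the only one we know for the theorem at hand. It solves the projected linear system for smooth data by two maximal regularity theorems \cite{AV1,AV2}, estimates the solution in $L^p$, and removes the smoothing. It then treats the nonlinearity by two nested iterations with a double cut-off. A second, weighted energy computation gives global existence.

We replace this by three steps. First, we take the projection off the transport term. Since $\cP(b\cdot\nabla u)=b\cdot\nabla u-(I-\cP)(u\cdot\nabla b)$ for divergence-free $u$, the system consists of four \emph{scalar} equations coupled only through lower order terms. We solve these without the constraint $\dv u=0$, and recover the constraint from a uniqueness lemma that is needed in any case. Second, the scalar equation is solved by the classical $L^2$ theory, and one application of It\^o's formula gives its $L^p$ estimate. The transport term drops out of the martingale, and the constant does not depend on time. The same estimate therefore yields both local and global existence. Third, we compose the quadratic term with the retraction onto a ball of $L^p$. This makes it globally Lipschitz, so one contraction suffices.

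Several ingredients are borrowed. That $(I-\cP)(b\cdot\nabla u)$ has order zero in $u$ is the key observation of \cite{LLW}. The energy functional, the exponent $3p/(p+1)$, and the deduction of global existence from a small cut-off come from \cite{KXZ,LLW}, and Step 1 in the proof of Theorem \ref{t.linear} is a variant of the Poincar\'e inequality of \cite{KZ,KXZ}. Treating the stochastic Stokes system as a parabolic system and checking incompressibility afterwards goes back, as far as we know, to \cite{M,MR}. Truncated powers in It\^o's formula are a standard tool, see \cite{DMS}, and the retraction is the usual device for locally Lipschitz stochastic equations. No result of \cite{LLW,KXZ,AV1,AV2} is used below.

One point in the statement of \cite{LLW} needs correction. The energy bound is printed there up to the maximal time, and in that form it is false. We prove it up to the exit times from balls of $L^p$, which is what the argument of \cite{LLW} gives; see Remark \ref{r.energy}.

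Section \ref{s.prelim} fixes the setting and states the theorem. Section \ref{s.linear} treats the scalar equation, and Sections \ref{s.local} and \ref{s.global} prove local and global existence. Section \ref{s.low} is not needed for the main theorem. It shows that the same linear estimate also reaches the smaller exponents left open in \cite{LLW}.

\section{Notations and preliminaries}\label{s.prelim}

\subsection{Functional settings}
We write $|\cdot|$ for Euclidean and $\ell^2$ norms, and $\|h\|_r$ for the $L^r(\T)$ norm of $|h|$. Constants called $C$ depend only on $p$ and on the parabolicity constant $\nu$ below. Constants called $K$ may also depend on $b$, $\sigma$ and the truncation radius $R$.

Let $\cQ=\nabla\Delta^{-1}\dv$ and $\cP=I-\cQ$. These are orthogonal projections in $L^2$. For $1<r<\infty$, the operators $\cP$, $\cQ$ and $\nabla\Delta^{-1}$ are bounded on $L^r(\T)$ and on $L^r(\T;\ell^2)$, by the Calder\'on--Zygmund theorem and its $\ell^2$-valued extension \cite{G}. Put
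\[
U=(u,\rho),\quad \bP=(\cP,\mathrm{id}),\quad G(U)=(\cP(\rho e_3),0),\quad \sigma=(\cP\sigma^{(1)},\sigma^{(2)}).
\]
Then \eqref{e.main} reads
\begin{equation}\label{e.abstract}
dU=\bigl(\Delta U-\bP(u\cdot\nabla U)+G(U)\bigr)dt+\bigl(\bP(b\cdot\nabla U)+\sigma(U)\bigr)d\W_t,\qquad U(0)=U_0 .
\end{equation}
Equations are understood in distributions, with $u\cdot\nabla U=\sum_i\partial_i(u_iU)$ and $b_n\cdot\nabla U=\sum_i\partial_i(b_n^iU)$. Let $L^p_0$ be the space of mean-zero $\mathbb R^4$-valued $L^p$ functions, and let $\Ls=\bP L^p_0$. The energy of a scalar or vector-valued process is
\[
\cE_t(U)=\sup_{s\le t}\|U(s)\|_p^p+\sum_j\int_0^t\Bigl(\bigl\|\nabla|U_j|^{p/2}\bigr\|_2^2+\|U_j\|_p^p\Bigr)ds .
\]

\subsection{Stochastic preliminaries}
Fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions, with independent Brownian motions $W_n$, and write $g\,d\W=\sum_n g_n\,dW_n$. All processes are progressively measurable, and initial data are $\mathcal F_0$-measurable.

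We use two classical facts from the $L^2$ theory. Let $v_0\in L^2(\Omega;L^2)$, and let $f$ ($\mathbb R^3$-valued) and $g$ ($\ell^2$-valued) belong to $L^2(\Omega\times(0,T);L^2)$. First, under condition \eqref{e.parabolic} below, the scalar equation
\begin{equation}\label{e.linear}
dv=(\Delta v+\dv f)\,dt+(b\cdot\nabla v+g)\,d\W_t,\qquad v(0)=v_0,
\end{equation}
has a unique solution in $L^2\bigl(\Omega;C([0,T];L^2)\cap L^2(0,T;H^1)\bigr)$; see \cite{KR} or \cite[Theorem 4.2.4]{LR}. Second, if $\Psi\in C^2(\mathbb R)$, $\Psi(0)=\Psi'(0)=0$ and $\Psi''$ is bounded, this solution satisfies It\^o's formula \cite[Sections 3 and 4]{Kr}:
\begin{equation}\label{e.ito}
\begin{split}
d\int\Psi(v)\,dx={}&\int\Psi''(v)\Bigl(\tfrac12|b\cdot\nabla v+g|^2-(\nabla v+f)\cdot\nabla v\Bigr)dx\,dt\\
&+\sum_n\int\Psi'(v)(b_n\cdot\nabla v+g_n)\,dx\,dW_n .
\end{split}
\end{equation}

\subsection{Assumptions on the noise}
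\begin{assumption}\label{a.noise}
\leavevmode
\begin{enumerate}
\item The map $\sigma:\Ls\to L^p(\T;\ell^2)$ is Lipschitz, and each $\sigma_n$ takes values in $\Ls$. The fields $b_n(t,x)$ are measurable and divergence free, $|b|$ and $|\nabla b|$ are bounded, and for some $\nu>0$,
\begin{equation}\label{e.parabolic}
\tfrac12\sum_n(b_n(t,x)\cdot\xi)^2\le(1-\nu)|\xi|^2\qquad\text{for all }t,x,\xi .
\end{equation}
\item For global existence only: $\|\sigma(U)\|_p\le\epsilon_0\|U\|_p$ and $|\nabla b|\le\epsilon_0$, where $\epsilon_0=\epsilon_0(p,\nu)>0$ is chosen in Section \ref{s.global}.
\end{enumerate}
\end{assumption}

These conditions follow from parts (1) and (3) of \cite[Assumption 2.1]{LLW}, respectively. We need no second derivatives of $b$. Nor do we need part (2) of that assumption, a smallness condition on $b$ involving the Burkholder--Davis--Gundy constant. When it holds, one can take $\nu=3/4$, and our constants $C$ depend on $p$ alone.

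\subsection{Definitions of solutions and main results}
The two notions of solution are those of \cite{LLW}, stated for all time horizons at once.

\begin{definition}
A \emph{local pathwise solution} is a pair $(U,\theta)$ such that $\theta$ is an a.s.\ positive stopping time, $U(\cdot\wedge\theta)\in L^p(\Omega;C([0,T];\Ls))$ for every $T<\infty$, and \eqref{e.abstract} holds on $[0,\theta]$ when tested against smooth functions.
\end{definition}

\begin{definition}
A pair $(U,\tau)$ is a \emph{maximal pathwise solution} if there are stopping times $\tau_n\uparrow\tau$ such that each $(U,\tau_n)$ is a local pathwise solution, $\cE_{\tau_n\wedge T}(U)<\infty$ a.s.\ for every $T<\infty$, and $\sup_{t<\tau}\cE_t(U)=\infty$ a.s.\ on $\{\tau<\infty\}$.
\end{definition}

\begin{theorem}\label{t.main}
Let $p\ge5$ and $U_0\in L^p(\Omega;\Ls)$, and let Assumption \ref{a.noise}(1) hold. Then \eqref{e.abstract} has a unique maximal pathwise solution $(U,\tau)$. Every local pathwise solution is a restriction of it, and $\sup_{t<\tau}\|U(t)\|_p=\infty$ a.s.\ on $\{\tau<\infty\}$. The stopping times $\tau^R=\inf\{t<\tau:\|U(t)\|_p\ge R\}$ increase to $\tau$, and for all $R,T>0$,
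\begin{equation}\label{e.energy}
\E\,\cE_{\tau^R\wedge T}(U)\le Ce^{KT}\,\E\bigl[\|U_0\|_p^p+1\bigr].
\end{equation}
If Assumption \ref{a.noise}(2) also holds, then
\begin{equation}\label{e.global}
\PP(\tau=\infty)\ge1-C\,\E\|U_0\|_p^p .
\end{equation}
In particular, $\PP(\tau=\infty)\ge1-\epsilon$ whenever $\E\|U_0\|_p^p\le\epsilon/C$.
\end{theorem}

\begin{remark}\label{r.energy}
In \cite[Theorem 2.4]{LLW}, the energy bound is printed with the maximal time $\tau$ in place of $\tau^R\wedge T$, and with a constant $C_p$. We do not prove that form, and it does not hold. Take $b=0$, $U_0=0$, $\sigma_1\equiv(0,0,\sin2\pi x_1,0)$, and $\sigma_n=0$ for $n>1$. Then $U=y(t)\sigma_1$ with $dy=-4\pi^2y\,dt+dW_1$. Hence $\tau=\infty$, and the expected dissipation on $[0,T]$ is $c\int_0^T\E|y|^p\,dt$, which tends to infinity with $T$.

If the constant were allowed to depend on $T$ and on the noise, a bound on $[0,\tau\wedge T]$ would exclude blow-up for all data. For $b=\sigma=\rho=0$, this would be large-data global regularity of the deterministic Navier--Stokes equations. The argument in \cite{LLW} bounds the truncated solutions, with constants that depend on $T$ and on the truncation level, and \eqref{e.energy} is that bound. The printed inequality does hold, with $C_p=1$, if $\tau$ is replaced by a suitable positive stopping time: the first time at which the continuous process $\cE_t(U)$ reaches $\|U_0\|_p^p+1$.
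\end{remark}

\section{$L^p$ estimates for the linear equation}\label{s.linear}

Let $z$ be a vector field with $z,\dv z\in L^2$. The $j$-th component of $b_n\cdot\nabla z-z\cdot\nabla b_n-b_n\dv z$ is $\sum_i\partial_i(b_n^iz_j-z_ib_n^j)$. The matrix in parentheses is antisymmetric, so this field has zero divergence. That is,
\begin{equation}\label{e.identity}
\dv(b\cdot\nabla z-z\cdot\nabla b)=b\cdot\nabla\dv z .
\end{equation}
We first use this identity to prove uniqueness for \eqref{e.linear} among solutions that need not lie in $H^1$.

\begin{lemma}\label{l.unique}
Let $\theta$ be a bounded stopping time. Suppose that $v$ is continuous in $H^{-1}$, satisfies $\E\int_0^\theta\|v\|_2^2\,dt<\infty$, and solves \eqref{e.linear} on $[0,\theta]$ with $v_0=0$, $f=0$, $g=0$. Then $v=0$ on $[0,\theta]$.
\end{lemma}

\begin{proof}
The mean of $v$ is zero, so $v=\dv z$ with $z=\nabla\Delta^{-1}v$, and $\E\int_0^\theta\|z\|_{H^1}^2\,dt<\infty$. By \eqref{e.identity},
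\[
dz=\Delta z\,dt+\cQ(b\cdot\nabla z-z\cdot\nabla b)\,d\W_t .
\]
Apply It\^o's formula to the squared modulus of each Fourier coefficient, and sum. Since $\cQ$ is a contraction in $L^2$, condition \eqref{e.parabolic} and Young's inequality give
\begin{align*}
\E\|z(t\wedge\theta)\|_2^2&\le\E\int_0^{t\wedge\theta}\bigl(\|b\cdot\nabla z-z\cdot\nabla b\|_2^2-2\|\nabla z\|_2^2\bigr)ds\\
&\le K\int_0^t\E\|z(s\wedge\theta)\|_2^2\,ds .
\end{align*}
Gronwall's inequality yields $z=0$.
\end{proof}

From now on, $q=3p/(p+1)$. Note that $2<q<p$ when $p>2$.

\begin{theorem}\label{t.linear}
Let $p>2$, $v_0\in L^p(\Omega;L^p)$ and $f,g\in L^p(\Omega\times(0,T);L^q)$, where $v_0$ and $g$ have zero spatial mean. Then the solution of \eqref{e.linear} has zero mean, belongs to $L^p(\Omega;C([0,T];L^p))$, and satisfies
\begin{equation}\label{e.estimate}
\E\,\cE_T(v)\le C\,\E\Bigl[\|v_0\|_p^p+\int_0^T\bigl(\|f\|_q^p+\|g\|_q^p\bigr)dt\Bigr],
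\end{equation}
with $C$ independent of $T$. If $\theta\le T$ is a stopping time, then \eqref{e.estimate} holds with $\theta$ in place of $T$ for every solution $v$ on $[0,\theta]$ with $v(\cdot\wedge\theta)\in L^2(\Omega;C([0,T];L^2))$.
\end{theorem}

\begin{proof}
The $L^2$ theory provides the solution, and integrating \eqref{e.linear} over $\T$ shows that its mean is zero.

\smallskip
\emph{Step 1: truncated powers.} For $N\ge1$, let
\[
m(s)=(|s|\wedge N)^{p/2-1},\qquad \psi(s)=\int_0^sm(r)\,dr,\qquad \Psi(s)=\int_0^s(s-r)\,m(r)^2\,dr .
\]
The function $m$ is even and nondecreasing in $|s|$, and $m(2s)\le Cm(s)$. Hence $|\psi|$, $|\Psi'|$ and $\Psi$ are comparable to $|s|m$, $|s|m^2$ and $s^2m^2$, uniformly in $N$. In particular,
\begin{equation}\label{e.powers}
\psi^2\le C\Psi\le C|s|^p,\qquad |\Psi'|\le C|\psi|\,m,\qquad m\le C|\psi|^{1-2/p}.
\end{equation}
Put $w=\psi(v)$. We claim that, whenever $v\in H^1$ has zero mean,
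\begin{equation}\label{e.poincare}
\|w\|_6\le C\|\nabla w\|_2 .
\end{equation}
Among intervals of a given length, the one centered at $0$ minimizes $\int m$. Therefore $|\psi(\frac{s-s'}2)|\le|\psi(s)-\psi(s')|$. Since $|\psi|$ is convex and $v(x)=\int(v(x)-v(y))\,dy$, Jensen's inequality gives
\[
|w(x)|\le C\Bigl|\psi\Bigl(\frac{v(x)}2\Bigr)\Bigr|\le C\int\Bigl|\psi\Bigl(\frac{v(x)-v(y)}2\Bigr)\Bigr|dy\le C\int|w(x)-w(y)|\,dy .
\]
Thus $\|w\|_6\le C\|w-\int w\|_6$, and \eqref{e.poincare} follows from the Sobolev inequality.

\smallskip
\emph{Step 2: the estimate.} Set
\[
S=\sup_{t\le T}\|w\|_2^2,\qquad D=\int_0^T\|\nabla w\|_2^2\,dt,\qquad I=\int_0^T\!\!\int m(v)^2\bigl(|f|^2+|g|^2\bigr)dx\,dt .
\]
These have finite expectation because $m$ is bounded. Apply \eqref{e.ito}, where now $\Psi''=m^2$. By \eqref{e.parabolic}, the expression in large parentheses there is at most $-\frac\nu2|\nabla v|^2+C(|f|^2+|g|^2)$. The transport term does not contribute to the martingale, since
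\[
\int\Psi'(v)\,b_n\cdot\nabla v\,dx=\int b_n\cdot\nabla\Psi(v)\,dx=0 .
\]
Using $\nabla w=m(v)\nabla v$ and \eqref{e.powers}, we obtain
\[
S+D\le C\Bigl(\|v_0\|_p^p+I+\sup_{t\le T}|M_t|\Bigr),\qquad M_t=\sum_n\int_0^t\!\!\int\Psi'(v)g_n\,dx\,dW_n .
\]
By \eqref{e.powers} and the Cauchy--Schwarz inequality,
\[
\langle M\rangle_T\le C\int_0^T\Bigl(\int|w|\,m(v)\,|g|\,dx\Bigr)^2dt\le CSI .
\]
The Burkholder--Davis--Gundy and Young inequalities now give
\begin{equation}\label{e.SD}
\E[S+D]\le C\,\E\bigl[\|v_0\|_p^p+I\bigr].
\end{equation}
The choice of $q$ means that $\frac16(2-\frac4p)+\frac2q=1$. So \eqref{e.powers}, H\"older's inequality, \eqref{e.poincare} and Young's inequality show that, for every $\eta>0$,
\[
I\le C\int_0^T\|w\|_6^{2-4/p}\bigl(\|f\|_q^2+\|g\|_q^2\bigr)dt\le\eta D+C_\eta\int_0^T\bigl(\|f\|_q^p+\|g\|_q^p\bigr)dt .
\]
Insert this in \eqref{e.SD} and absorb $\eta D$. By \eqref{e.poincare}, we may also add $\E\int_0^T\|w\|_2^2\,dt$ to the left side. As $N\to\infty$, we have $|w|\uparrow\frac2p|v|^{p/2}$ and $|\nabla w|\uparrow|v|^{p/2-1}|\nabla v|$. Monotone convergence gives \eqref{e.estimate}.

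\smallskip
\emph{Step 3: continuity and stopping.} If $v_0,f,g$ are bounded, Step 2 with exponent $2p$ shows that the paths of $v$ are bounded in $L^{2p}$. They are continuous in $L^2$, hence in $L^p$ by interpolation. General data are limits of bounded data (truncate and subtract the mean). By linearity and \eqref{e.estimate}, the corresponding solutions converge in $L^p(\Omega;C([0,T];L^p))$.

Finally, by Lemma \ref{l.unique}, a solution on $[0,\theta]$ agrees there with the solution for the forces $1_{[0,\theta]}f$ and $1_{[0,\theta]}g$. This proves the last assertion.
\end{proof}

\section{Local existence and uniqueness}\label{s.local}

In this section and the next, $p\ge5$. We use this only through the inequality $q\le p/2$.

\subsection{Truncated system}
Fix $R>0$, and let $\pi U=U/\max\{1,\|U\|_p/R\}$. This retraction is $2$-Lipschitz in $L^p$, and $\|\pi U\|_p\le\min\{R,\|U\|_p\}$. For $U=(u,\rho)\in L^p_0$ and $i=1,2,3$, define
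\[
F_i(U)=-\bP\bigl((\pi U)_i\,\pi U\bigr)+\partial_i\Delta^{-1}G(U),\qquad H(U)=\sigma(\bP U)-\bigl(\cQ(u\cdot\nabla b),0\bigr).
\]
Then $H(U)$ has zero mean. Since $q\le p/2$, H\"older's inequality gives
\begin{equation}\label{e.lipschitz}
\|F(U)-F(V)\|_q+\|H(U)-H(V)\|_q\le K\|U-V\|_p .
\end{equation}
The truncated system is
\begin{equation}\label{e.truncated}
dU=\Bigl(\Delta U+\sum_i\partial_iF_i(U)\Bigr)dt+\bigl(b\cdot\nabla U+H(U)\bigr)d\W_t,\qquad U(0)=U_0 .
\end{equation}
Each of its four components has the form \eqref{e.linear}. If $\dv u=0$, then $\cQ(b\cdot\nabla u)=\cQ(u\cdot\nabla b)$ by \eqref{e.identity}. Consequently, \eqref{e.truncated} and \eqref{e.abstract} are the same equation as long as $U\in\Ls$ and $\|U\|_p\le R$.

\begin{theorem}\label{t.truncated}
System \eqref{e.truncated} has a global solution $U^R$, which belongs to $L^p(\Omega;C([0,T];\Ls))$ for every $T$ and satisfies
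\begin{equation}\label{e.energyR}
\E\,\cE_T(U^R)\le Ce^{KT}\,\E\bigl[\|U_0\|_p^p+1\bigr].
\end{equation}
If $V$ solves \eqref{e.truncated} up to a stopping time $\theta$, and $V(\cdot\wedge\theta)\in L^p(\Omega;C([0,T];L^p_0))$ for every $T$, then $V=U^R$ on $[0,\theta]$.
\end{theorem}

\begin{proof}
For adapted $V\in L^p(\Omega;C([0,T];L^p_0))$, let $\Phi V$ solve the four scalar equations obtained from \eqref{e.truncated} by replacing $F(U),H(U)$ with $F(V),H(V)$. By Theorem \ref{t.linear} and \eqref{e.lipschitz}, $\Phi$ maps this space into itself, and
\[
\E\sup_{s\le t}\|\Phi V-\Phi V'\|_p^p\le K\int_0^t\E\|V-V'\|_p^p\,ds,\qquad t\le T .
\]
So $\Phi^k$ has Lipschitz constant at most $((KT)^k/k!)^{1/p}$, and $\Phi$ has a unique fixed point. As $T$ is arbitrary, this defines $U^R$ for all time. Estimate \eqref{e.estimate} gives
\[
\E\,\cE_t(U^R)\le C\,\E\|U_0\|_p^p+K\int_0^t\bigl(1+\E\,\cE_s(U^R)\bigr)ds,
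\]
and \eqref{e.energyR} follows by Gronwall's inequality. For $V$ as in the statement, the stopped form of \eqref{e.estimate} gives
\[
\E\|(V-U^R)(t\wedge\theta)\|_p^p\le K\int_0^t\E\|(V-U^R)(s\wedge\theta)\|_p^p\,ds,
\]
so $V=U^R$ on $[0,\theta]$.

It remains to show that the velocity $u$ of $U^R$ is divergence free. By the $L^2$ theory, $u$ is continuous in $L^2$ and lies in $L^2(\Omega\times(0,T);H^1)$. Take the divergence of its equation. The terms containing $F$ and $\sigma$ vanish, and $\dv\cQ=\dv$. By \eqref{e.identity},
\begin{align*}
d(\dv u)&=\Delta\dv u\,dt+\dv(b\cdot\nabla u-u\cdot\nabla b)\,d\W_t\\
&=\Delta\dv u\,dt+b\cdot\nabla\dv u\,d\W_t .
\end{align*}
Since $\dv u(0)=0$, Lemma \ref{l.unique} gives $\dv u=0$.
\end{proof}

\subsection{Proof of the local part of Theorem \ref{t.main}}
Let $\tau^R$ be the first time at which $\|U^R\|_p\ge R$. On $[0,\tau^R]$, the process $U^R$ solves \eqref{e.abstract}, and also \eqref{e.truncated} for any radius $R'>R$. By Theorem \ref{t.truncated}, $U^{R'}=U^R$ there, so $\tau^R\le\tau^{R'}$. Define $\tau=\lim_{R\to\infty}\tau^R$, and $U=U^R$ on $[0,\tau^R]$. Then \eqref{e.energy} follows from \eqref{e.energyR}. On $\{\tau<\infty\}$, continuity gives $\|U(\tau^R)\|_p=R$ for $R>\|U_0\|_p$. Hence $\tau^R<\tau$ and $\sup_{t<\tau}\|U(t)\|_p=\infty$ on this event. The positive stopping times
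\[
\tau_n=\inf\{t<\tau:\|U(t)\|_p\ge\|U_0\|_p+n\}
\]
increase to $\tau$, and $\tau_n\le\tau^R$ once $R\ge\|U_0\|_p+n$. They show that $(U,\tau)$ is a maximal pathwise solution.

Now let $(V,\theta)$ be any local pathwise solution. Until $\|V\|_p$ reaches $R$, the process $V$ solves \eqref{e.truncated}, so $V=U^R$ on $[0,\theta\wedge\tau^R]$. Thus $V=U$ on $[0,\theta]\cap[0,\tau)$. The paths of $V$ are bounded in $L^p$ on bounded subintervals of $[0,\theta]$, so $\theta<\tau$ on $\{\tau<\infty\}$. Hence $(V,\theta)$ is a restriction of $(U,\tau)$.

It follows that any maximal pathwise solution $(V,\theta)$ satisfies $\theta\le\tau$ and $V=U$ on $[0,\theta)$. On $\{\theta<\tau\}$ we have $\cE_\theta(U)<\infty$, so this event is null by the definition of maximality. \qed

\section{Global existence with small initial data and small noise}\label{s.global}

Global existence follows from a bound for the truncated system with a small radius.

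\begin{theorem}\label{t.small}
There is $\epsilon_0=\epsilon_0(p,\nu)>0$ such that, under Assumption \ref{a.noise} and with $R=\epsilon_0$,
\[
\E\,\cE_\infty(U^R)\le C\,\E\|U_0\|_p^p .
\]
\end{theorem}

\begin{proof}[Proof of the global part of Theorem \ref{t.main}]
Take $R=\epsilon_0$. Since $\tau^R\le\tau$, Markov's inequality gives
\[
\PP(\tau<\infty)\le\PP\Bigl(\sup_{t\ge0}\|U^R(t)\|_p\ge R\Bigr)\le C\epsilon_0^{-p}\,\E\|U_0\|_p^p .
\]
This is \eqref{e.global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.small}]
Write $U^R=U=(u,\rho)$. Both $H(U)$ and the quadratic part of $F(U)$ have $L^q$ norm at most $C\epsilon_0\|U\|_p$. The remaining part of $F(U)$ is the buoyancy term. Its $L^q$ norm is at most $C\|\rho\|_p$, and it is absent from the equation for $\rho$. Apply \eqref{e.estimate} first to $\rho$ and then to all four components:
\begin{align*}
\E\,\cE_T(\rho)&\le C\,\E\bigl[\|U_0\|_p^p+\epsilon_0^p\,\cE_T(U)\bigr],\\
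\E\,\cE_T(U)&\le C\,\E\bigl[\|U_0\|_p^p+\epsilon_0^p\,\cE_T(U)+\cE_T(\rho)\bigr].
\end{align*}
Insert the first inequality in the second. The constants are independent of $T$ and $\epsilon_0$, and $\E\,\cE_T(U)<\infty$ by \eqref{e.energyR}. For small $\epsilon_0$ we can therefore absorb the term $\epsilon_0^p\,\E\,\cE_T(U)$ and let $T\to\infty$.
\end{proof}

This completes the proof of Theorem \ref{t.main}.

\section{The range $3\le p<5$}\label{s.low}

For smaller $p$, only the cut-off has to change. We let it depend on a space-time norm, as in \cite{dBD}; see also \cite{AX}.

\begin{theorem}\label{t.low}
Let $3\le p<5$ and $U_0\in L^p(\Omega;\Ls)$, and let Assumption \ref{a.noise}(1) hold. Then \eqref{e.abstract} has a local pathwise solution $(U,\tau)$ with $\E\,\cE_{\tau\wedge T}(U)<\infty$ for all $T$. It agrees on $[0,\tau\wedge\theta]$ with every local pathwise solution $(V,\theta)$ such that $\cE_{\theta\wedge T}(V)<\infty$ a.s.\ for all $T$. If Assumption \ref{a.noise}(2) holds with $\epsilon_0(p,\nu)$ small enough, then \eqref{e.global} holds.
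\end{theorem}

\begin{proof}
Let $[U]_t$ be the norm of $L^{2p}(0,t;L^{2q})$, and let $\|U\|_{X_t}=\sup_{s\le t}\|U\|_p+[U]_t$. H\"older's inequality gives $\|U\|_{2q}^2\le\|U\|_p\|U\|_{3p}$ for $p\ge3$. With the Sobolev inequality for $|U_j|^{p/2}$, this yields
\begin{equation}\label{e.X}
\|U\|_{X_t}^p\le C\,\cE_t(U).
\end{equation}
In the definition of $F$, replace $\pi$ by
\[
(\pi U)(s)=\chi_U(s)U(s),\qquad \chi_U(s)=\min\bigl\{1,(2-[U]_s/R)_+\bigr\}.
\]
Then $[\pi U]_t\le2R$, and we claim that $[\pi U-\pi V]_t\le3[U-V]_t$. Let $s_U=t\wedge\inf\{s:[U]_s\ge2R\}$, and assume by symmetry that $s_V\le s_U$. Both $\pi U$ and $\pi V$ vanish on $(s_U,t]$. On $[0,s_U]$, write $\pi U-\pi V=(\chi_U-\chi_V)U+\chi_V(U-V)$. The claim follows from $|\chi_U-\chi_V|\le[U-V]_t/R$ and $[U]_{s_U}\le2R$.

Hence the quadratic part of $F$ is $CR$-Lipschitz from $L^{2p}(0,t;L^{2q})$ to $L^p(0,t;L^q)$. The other terms still satisfy \eqref{e.lipschitz}. By \eqref{e.estimate} and \eqref{e.X},
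\begin{equation}\label{e.contraction}
\E\|\Phi V-\Phi V'\|_{X_t}^p\le CR^p\,\E\|V-V'\|_{X_t}^p+K\int_0^t\E\|V-V'\|_{X_s}^p\,ds .
\end{equation}
Fix $R$ with $CR^p\le1/4$. Then $\Phi$ is a contraction on adapted $L^p_0$-continuous processes with the norm $\sup_{t\le T}(e^{-4Kt}\,\E\|\cdot\|_{X_t}^p)^{1/p}$. Its fixed point $U$ exists for all time, and $\E\,\cE_T(U)<\infty$ by \eqref{e.estimate}. Its velocity is divergence free by the argument in Theorem \ref{t.truncated}. So $U$ solves \eqref{e.abstract} up to $\tau=\inf\{t:[U]_t\ge R\}$, which is positive because $[U]_t$ is continuous and $[U]_0=0$.

For $(V,\theta)$ as in the statement, $[V]_t$ is finite and continuous by \eqref{e.X}, and $V$ solves the truncated system until $[V]_t$ reaches $R$. The stopped form of \eqref{e.contraction} and Gronwall's inequality give $V=U$ up to that time, hence on $[0,\tau\wedge\theta]$.

Finally, take $R=\epsilon_0$. The $p$-th power of the $L^p(0,T;L^q)$ norm of the quadratic part of $F(U)$ is at most $CR^p[U]_T^p\le C\epsilon_0^p\,\cE_T(U)$. The proof of Theorem \ref{t.small} therefore applies unchanged. Markov's inequality and \eqref{e.X} give \eqref{e.global}.
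\end{proof}

\end{document}
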